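# Exponential Runge–Kutta methods of every order with unconditional original energy dissipation, and the sharp stabilization threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $p$ we construct an explicit exponential time differencing Runge–Kutta (ETDRK) method of stiff order $p$ that decreases the original energy of a gradient flow for every step size. If the nonlinearity has Lipschitz constant $\ell$, stabilization $\kappa\ge\sigma\ell$ suffices for any prescribed $\sigma>\sqrt2-1$. For $\sigma\le\sqrt2-1$, no ETDRK method of any order has this property. We also prove that the fourth-order methods of Cox–Matthews, Krogstad and Hochbruck–Ostermann are unconditionally dissipative for $\kappa\ge50\ell$. Without stabilization, we enlarge the step-size bound of Quan, Zheng and Zhou and extend it beyond $L^2$ flows.

## 1. Setting and results

### 1.1 Flows and methods

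Let $H$ be a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Consider
$$
u'=-M\big(Au+\nabla W(u)\big),\qquad E(u)=\tfrac12\|A^{1/2}u\|^2+W(u),\qquad u\in V:=D(A^{1/2}),
$$
where $A$ and $M$ are nonnegative and self-adjoint. We assume that either $\dim H<\infty$, in which case $A$ and $M$ need not commute, or $A$ and $M$ are diagonal in a common orthonormal basis. The choice $M=I$ gives $L^2$ flows, and $M=-\Delta$ gives $H^{-1}$ flows.

For $W\in C^1(H)$ and $\ell_\pm\ge 0$, we write $-\ell_-\le W''\le\ell_+$ if
$$
-\ell_-\|u-v\|^2\le(\nabla W(u)-\nabla W(v),u-v)\le\ell_+\|u-v\|^2\quad\text{for all }u,v .
$$
As is standard, this implies that $\nabla W$ is Lipschitz with constant $\max(\ell_-,\ell_+)$.

Given a stabilization parameter $\kappa\ge0$, write the flow as $u'=\mathcal Lu+g(u)$, where
$$
B=A+\kappa I,\qquad \mathcal L=-MB,\qquad g(v)=M(\kappa v-\nabla W(v)).
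$$
Let $\varphi_k(z)=\int_0^1e^{(1-t)z}t^{k-1}/(k-1)!\,dt$. An *ETDRK method* with $s$ stages maps $u$ to $u^+=v_{s+1}$ by
$$
v_i=e^{c_i\tau\mathcal L}u+\tau\sum_{j<i}a_{ij}(\tau\mathcal L)g(v_j),\qquad1\le i\le s+1. \tag{1}
$$
Here $c_1=0$, $c_i\in[0,1]$ and $c_{s+1}=1$. The weights are $b_j=a_{s+1,j}$. Each $a_{ij}$ is a fixed linear combination of functions $\varphi_k(cz)$ with $k\ge1$ and $0<c\le1$. We always impose equilibrium preservation:
$$
\sum_{j<i}a_{ij}(z)=c_i\varphi_1(c_iz). \tag{2}
$$

A method has *stiff order $p$* if the following holds. Let $\mathcal L$ generate any contraction semigroup on a Banach space, let $g$ be Lipschitz, and let $u$ be a classical solution with $g\circ u\in C^p$. Then for $\tau\le1$ the local error is at most $C\tau^{p+1}$, where $C$ depends only on the method, $\operatorname{Lip}g$, $\sup\|u'\|$ and $\sup\|(g\circ u)^{(p)}\|$. The step map is $(1+C\tau)$-Lipschitz, so the global error on bounded time intervals is then $O(\tau^p)$, uniformly in the stiffness.

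### 1.2 Best previously known results

Let $\nabla W$ be $\ell$-Lipschitz.

**Conditional dissipation.** Quan, Zheng and Zhou [1] treat $M=I$ and $\kappa=0$. They prove $E(u^+)\le E(u)$ for general equilibrium-preserving methods when $\tau\ell\le x_0$, where $x_0<1$ depends on the method. They compute the admissible values $2/3$ for ETDRK2 and $0.3887$ for the fourth-order Cox–Matthews and Krogstad methods. Their work improves on [2]. They leave two problems open: non-$L^2$ flows, and unconditional dissipation at high order.

**Unconditional dissipation.** Fu and Yang [3] proved this for stabilized ETDRK2. Fu, Shen and Yang [4], and independently Liao and Wang [5], found a sufficient positive-definiteness criterion. It gives methods of order three with $\kappa\ge\ell$. All fourth-order methods examined in [4] fail the criterion, and [4, §3.4] poses the existence of an unconditionally dissipative ETDRK4 method as an open problem. The problem was still recorded as open in November 2026 [6, §2.4].

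**Other classes of schemes.** Wang, Sun, Zhang and Qian [7] obtain unconditionally energy-stable schemes up to order four by modifying Lawson's integrating factor methods. The high-order multistep results of [8] concern a modified energy.

### 1.3 New results

Let $\alpha\ge0$ and $\beta>0$. Call a method *$(\alpha,\beta)$-dissipative* if $E(u^+)\le E(u)$ for all $H,A,M$ as above, all $\kappa>0$, all $W$ with $-\alpha\kappa\le W''\le\beta\kappa$, all $u\in V$, and **all $\tau>0$**.

**Theorem 1 (every order, sharp threshold).** *The following are equivalent.*

1. *$\alpha(\beta-2)<1$.*
2. *Some ETDRK method is $(\alpha,\beta)$-dissipative.*
3. *For every $p\ge1$, some ETDRK method of stiff order $p$ is $(\alpha,\beta)$-dissipative.*

For the class $-\ell_-\le W''\le\ell_+$, the exact condition on the stabilization is therefore
$$
\kappa>\sqrt{\ell_-(\ell_-+\ell_+)}-\ell_- ,
$$
independently of the order. For $\ell$-Lipschitz nonlinearities it reads $\kappa>(\sqrt2-1)\ell$.

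For the standard phase-field models, the global Lipschitz assumption can be removed.

**Corollary 2 (untruncated quartic potential).** *Let $\Omega\subset\mathbb R^d$, $d\le3$, be a periodic box or a smooth bounded domain with Neumann conditions. Let $A=-\varepsilon\Delta$, $M\in\{I,-\Delta\}$ and $W(u)=\frac1{4\varepsilon}\int_\Omega(u^2-1)^2$. For every $p$ there is an ETDRK method of stiff order $p$ with the following property. For every $E_0$ there is $\kappa_0$ such that $E(u^+)\le E(u)$ whenever $E(u)\le E_0$, $\kappa\ge\kappa_0$ and $\tau>0$.*

At order four, existing methods already suffice.

**Theorem 3 (standard fourth-order methods).** *Suppose that $A$ and $M$ commute, $\nabla W$ is $\ell$-Lipschitz, and $\kappa\ge50\ell>0$. Then the ETDRK4 methods of Cox–Matthews [9], Krogstad [10] and Hochbruck–Ostermann [11] satisfy $E(u^+)\le E(u)$ for every $\tau>0$.*

Finally, **Theorem 4** in Section 6 treats $\kappa=0$. It gives a step-size bound strictly larger than that of [1] for every method of order at least two. It also gives a bound for arbitrary mobility $M$.

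The methods constructed for Theorem 1 have many stages, and we do not optimize their number. The constants in Theorems 3 and 4 are not claimed to be sharp. All statements concern the energy after a full step, not at internal stages.

## 2. Preliminaries

### Kernels and majorants

We call $\pi$ the *kernel* of $f$ if $f(z)=\int_0^1e^{\xi z}\pi(\xi)\,d\xi$. The kernel of $\varphi_k(cz)$ is $c^{-k}(c-\xi)^{k-1}/(k-1)!$ on $[0,c]$ and zero beyond. Hence the admissible coefficients are exactly the functions with piecewise polynomial kernels.

These kernels are bounded, and $\varphi_1$ has kernel $1$. So there are constants $m_{ij}$ with
$$
|a_{ij}(z)|\le m_{ij}\varphi_1(z)\qquad(z\le0).
$$
Define the polynomials
$$
F_i(t)=1+t\sum_{j=2}^{i-1}m_{ij}F_j(t)\quad(2\le i\le s+1),\qquad F=F_{s+1}. \tag{3}
$$
By (2), the increments $d_i=v_i-u$ satisfy $d_1=0$ and
$$
d_i=\tau c_i\varphi_1(c_i\tau\mathcal L)(\mathcal Lu+g(u))+\tau\sum_{j<i}a_{ij}(\tau\mathcal L)\big(g(v_j)-g(u)\big). \tag{4}
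$$

### Reduction to finite dimensions

In infinite dimensions, $\tau a_{ij}(\tau\mathcal L)M$ is read as a single diagonal operator. Its entries are dominated by those of $m_{ij}P$, where
$$
P=\tau\varphi_1(\tau\mathcal L)M,\qquad 0\le BP\le I.
$$
The operator $P$ is bounded when $\kappa>0$, and also under the hypotheses of Theorem 4. So $\tau a_{ij}(\tau\mathcal L)M$ maps $H$ boundedly into $V$.

Restrict $E$ to the span of finitely many common eigenvectors, and project $u$ onto this span. All hypotheses are inherited. By induction on $i$, the Galerkin stages converge to $v_i$ in $V$, because $\nabla W:V\to H$ is continuous. Since $E$ is continuous on $V$, the energy inequality passes to the limit.

We therefore assume $\dim H<\infty$ in all energy estimates.

### Normal form for $\kappa>0$

Replacing $M$ by $M+\epsilon I$ and letting $\epsilon\to0$, we may assume $M>0$. Set
$$
\langle x,y\rangle=(Bx,y),\qquad |x|^2=\langle x,x\rangle,\qquad Z=\tau MB,\qquad T(v)=B^{-1}(\kappa v-\nabla W(v)).
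$$
With respect to $\langle\cdot,\cdot\rangle$, the operator $Z$ is symmetric and positive definite, and the gradient of $E$ at $v$ is $v-T(v)$. Put
$$
r=T(u)-u,\qquad G(d)=T(u+d)-T(u),\qquad\Phi=I-e^{-Z}.
$$
Since $\tau g=ZT$, formula (4) becomes
$$
d_i=(I-e^{-c_iZ})r+\Phi\sum_{j<i}\tilde a_{ij}\,G(d_j),\qquad\tilde a_{ij}=(a_{ij}/\varphi_1)(-Z). \tag{5}
$$

Suppose $-\alpha\kappa\le W''\le\beta\kappa$ with $\beta\ge1$. Then $-\alpha B\le A-\alpha\kappa I$ and $A+\beta\kappa I\le\beta B$, so
$$
-\tfrac\alpha2|y-x|^2\le E(y)-E(x)-\langle x-T(x),y-x\rangle\le\tfrac\beta2|y-x|^2. \tag{6}
$$
Consequently $T$ and $I-T$ are Lipschitz in $|\cdot|$ with constant $L=1+\alpha+\beta$. Induction in (5) gives
$$
|d_i|\le F_i(L)\,|\Phi r|\qquad(2\le i\le s+1). \tag{7}
$$

## 3. Necessity in Theorem 1

Statement 3 trivially implies statement 2. We show that statement 2 fails if $\alpha(\beta-2)\ge1$. In this case $\beta>2$.

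Take $H=\mathbb R$, $A=0$, $M=\kappa=1$ and $u=0$. For $0\le\epsilon<1$, define
$$
W_\epsilon(0)=0,\qquad W_\epsilon'(v)=\min\{\beta v-1,\ \epsilon+\alpha(1-v)\}.
$$
Then $-\alpha\le W_\epsilon''\le\beta$, $W_\epsilon'(0)=-1$ and $W_\epsilon'(1)=\epsilon$. Integration gives
$$
W_0(1)=\frac{\alpha(\beta-2)-1}{2(\alpha+\beta)}\ge0.
$$
We have $W_\epsilon'\ge W_0'$ everywhere, and $W_\epsilon'=W_0'+\epsilon$ on $[\frac{\alpha+2}{\alpha+\beta},1]$. Hence
$$
W_\epsilon(1)\ge\frac{\beta-2}{\alpha+\beta}\,\epsilon .
$$

Fix any ETDRK method. In (5) we have $Z=\tau$, $r=1$, $G(0)=0$ and $G(1)=-\epsilon$. Let $\epsilon>0$, and take $\tau$ so large that $e^{-c_i\tau}\le\epsilon$ whenever $c_i>0$. Since $G$ is $L$-Lipschitz, induction in (5) gives
$$
|d_i|\le C\epsilon\ \text{ if }c_i=0,\qquad|d_i-1|\le C\epsilon\ \text{ if }c_i>0,
$$
with $C$ independent of $\epsilon$ and $\tau$. In particular $|u^+-1|\le C\epsilon$. Since $W_\epsilon'(1)=\epsilon$,
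$$
E(u^+)\ge W_\epsilon(1)-C'\epsilon^2>0=E(u)
$$
for small $\epsilon$. So the method is not $(\alpha,\beta)$-dissipative. $\square$

The same example occurs in any periodic or Neumann Allen–Cahn equation with this potential and spatially constant data.

## 4. Sufficiency in Theorem 1

Assume $\alpha(\beta-2)<1$. Increasing $\beta$ to $1$ if necessary, we may assume $\beta\ge1$.

We first build a dissipative method of low order. We then compose it $N$ times and add a correction that raises the order to $p$. The main point is that the dissipation of the composition absorbs this correction, uniformly in $Z$.

### 4.1 A dissipative base method

The base method applies gradient descent to a minimizing-movement functional. The proof adapts the usual distance estimate for convex gradient descent (see, e.g., [12]).

**Lemma A.** *Let $\theta=\dfrac{1-\alpha(\beta-2)}{4(\alpha+\beta)}>0$. There is an ETDRK method $\mathsf D$, depending only on $\alpha$ and $\beta$, such that (6) implies*
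$$
E(\mathsf Du)\le E(u)-\theta\langle\Phi r,r\rangle .
$$

*Proof.* Let $m=1+\lceil\beta/(2\theta)\rceil$ and $x_0=u$. Define $\mathsf Du=x_m$, where
$$
x_1=e^{-Z}u+\Phi T(u),\qquad x_{k+1}=\Big(1-\frac1\beta\Big)x_k+\frac1\beta\big(e^{-Z}u+\Phi T(x_k)\big)\quad(k\ge1).
$$
For $k\ge1$, the point $x_k$ equals $e^{-Z}u$ plus $\Phi$ applied to a fixed convex combination of $T(x_0),\dots,T(x_{k-1})$. Hence $\mathsf D$ is an ETDRK method. Its nonzero abscissae equal $1$, and its coefficients are multiples of $\varphi_1$.

Set
$$
J(x)=E(x)+\tfrac12\langle(\Phi^{-1}-I)(x-u),x-u\rangle,\qquad\langle x,y\rangle_*=\langle\Phi^{-1}x,y\rangle .
$$
Since $\Phi^{-1}\ge I$ and $\beta\ge1$, the function $J$ satisfies the two-sided Taylor bound (6) in the norm $|\cdot|_*$, with the same $\alpha$ and $\beta$. Its gradient for $\langle\cdot,\cdot\rangle_*$ is $x-e^{-Z}u-\Phi T(x)$. Writing $g_k$ for this gradient at $x_k$, we have
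$$
g_0=-\Phi r,\qquad x_1=x_0-g_0,\qquad x_{k+1}=x_k-g_k/\beta\quad(k\ge1).
$$

Put $t=\frac{\alpha+1}{\alpha+\beta}\in(0,1]$, $\bar x=x_0-tg_0$ and $R_k=|x_k-\bar x|_*$. Then $R_1=(1-t)|g_0|_*$, and the upper Taylor bound gives
$$
J(\bar x)+\tfrac\alpha2R_1^2\le J(x_0)-\Big(t-\tfrac\beta2t^2-\tfrac\alpha2(1-t)^2\Big)|g_0|_*^2=J(x_0)-2\theta|g_0|_*^2. \tag{8}
$$
For $k\ge1$, the upper and then the lower Taylor bound give
$$
\begin{aligned}
J(x_{k+1})&\le J(x_k)-\tfrac1{2\beta}|g_k|_*^2\\
&\le J(\bar x)+\tfrac\alpha2R_k^2+\langle g_k,x_k-\bar x\rangle_*-\tfrac1{2\beta}|g_k|_*^2\\
&=J(\bar x)+\tfrac\alpha2R_k^2+\tfrac\beta2(R_k^2-R_{k+1}^2).
\end{aligned}\tag{9}
$$

Suppose $J(x_m)>J(x_0)-\theta|g_0|_*^2$. By the first line of (9), the same inequality holds at $x_1,\dots,x_m$. If $1\le k<m$ and $R_k\le R_1$, then (8) and (9) give
$$
R_k^2-R_{k+1}^2>\frac{2\theta}\beta|g_0|_*^2 .
$$
By induction this holds for all $1\le k<m$. Summing gives $R_1^2>|g_0|_*^2$, a contradiction.

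Hence $E(x_m)\le J(x_m)\le E(u)-\theta|g_0|_*^2$, and $|g_0|_*^2=\langle\Phi r,r\rangle$. $\square$

### 4.2 The construction and its order

We use two operations on an ETDRK method $\mathsf R$.

**Composition.** Let $\mathsf R^N$ denote $N$ steps of size $\tau/N$, written as one step of size $\tau$. Its stages are indexed by $(n,i)$, with $0\le n<N$ and $1\le i\le s$. Stage $(n,i)$ has abscissa $(n+c_i)/N$, and the output has index $(N,1)$. The coefficient of stage $(m,j)$ in row $(n,i)$ is
$$
\tfrac1N\,e^{(c_i+n-1-m)z/N}\,b_j(z/N)\quad(m<n),\qquad\tfrac1N\,a_{ij}(z/N)\quad(m=n,\ j<i). \tag{10}
$$
These functions have piecewise polynomial kernels supported in $[0,1]$, and their row sums telescope to (2). So $\mathsf R^N$ is an ETDRK method.

**Picard truncation.** Set $v_i^0=u$ and
$$
v_i^{k+1}=e^{c_i\tau\mathcal L}u+\tau\sum_{j<i}a_{ij}(\tau\mathcal L)g(v_j^k).
$$
Define $[\mathsf R]_p\,u=v_{s+1}^p$. This is an ETDRK method whose stages are $u$ and the $v_i^k$ with $1\le k<p$.

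In the setting of the definition of stiff order, (4) gives $\max_i\|v_i-v_i^0\|\le C\tau\|\mathcal Lu+g(u)\|$. Also $\max_i\|v_i-v_i^{k+1}\|\le C\tau\max_i\|v_i-v_i^k\|$. Therefore
$$
\|\mathsf Ru-[\mathsf R]_p\,u\|\le C\tau^{p+1}\|\mathcal Lu+g(u)\|, \tag{11}
$$
where $C$ depends only on $\mathsf R$, $p$ and $\operatorname{Lip}g$.

We also need some method $\mathsf H$ of stiff order $p$. It need not have any energy property, and the following interpolation construction suffices (cf. [2]). Choose distinct $t_1,\dots,t_p\in[0,1]$ with Lagrange basis $l_j$. Set $w^0\equiv u(0)$ and
$$
w^{k+1}(t)=e^{t\tau\mathcal L}u(0)+\tau\int_0^te^{(t-\xi)\tau\mathcal L}\sum_jl_j(\xi)\,g(w^k(t_j))\,d\xi .
$$
The output $w^p(1)$ defines an ETDRK method. Let $\epsilon_k=\sup_{t\in[0,1]}\|w^k(t)-u(t\tau)\|$. Then $\epsilon_0\le C\tau$. Duhamel's formula and the interpolation error for $g\circ u$ give $\epsilon_{k+1}\le C\tau\epsilon_k+C\tau^{p+1}$. Hence $\epsilon_p\le C\tau^{p+1}$.

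**The new method** is
$$
\boxed{\ \mathsf N\,u=\mathsf D^Nu+[\mathsf H^N]_p\,u-[\mathsf D^N]_p\,u .\ } \tag{12}
$$
Its tableau concatenates the three sets of stages and combines their weights with signs $+,+,-$. Since $1+1-1=1$, it has the form (1) and satisfies (2).

For each fixed $N$, the method $\mathsf N$ has stiff order $p$. Indeed, $\mathsf H^N$ has stiff order $p$. By (11), applied to $\mathsf D^N$ and to $\mathsf H^N$, the outputs of $\mathsf N$ and $\mathsf H^N$ differ by at most $C\tau^{p+1}\|u'(0)\|$.

It remains to choose $N$. In Sections 4.3 and 4.4, the constants $C$ depend only on $p,\alpha,\beta,\mathsf D,\mathsf H$. They do **not** depend on $N$, $Z$, $E$, $u$ or the dimension.

### 4.3 The correction is uniformly small

Put
$$
q=e^{-Z/N},\qquad K_n=(I-q)q^n,\qquad h=\sum_{n=1}^N\frac1n ,
$$
so that $\Phi=I-q^N$. For $0\le n<N$, the eigenvalues of $\Phi^{-1}K_n$ have the form $y^n/(1+y+\dots+y^{N-1})$ with $0<y<1$. In operator norm, therefore,
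$$
|K_n|\le|\Phi^{-1}K_n|\le\frac1{n+1}. \tag{13}
$$
Partial fractions give
$$
\sum_{m=0}^{n-1}\frac1{(n-m)(m+1)}\le\frac{2h}{n+1}\qquad(0\le n\le N). \tag{14}
$$

**Lemma B.** *The correction $e=[\mathsf H^N]_p\,u-[\mathsf D^N]_p\,u$ satisfies*
$$
|\Phi^{-1}e|\le C\,\frac{h^p}N\,|\Phi r| .
$$

*Proof.* We compare both terms with the Picard iterates of the $N$-fold exponential Euler method. Their increments are $z_n^0=0$ and
$$
z_n^{k+1}=(I-q^n)r+\sum_{m<n}K_{n-1-m}\,G(z_m^k),\qquad0\le n\le N .
$$

*Step 1: differences of the Euler iterates.* Since $G(z_0^k)=G(0)=0$,
$$
z_{n+1}^{k+1}-z_n^{k+1}=K_nr+\sum_{m<n}K_{n-1-m}\big(G(z_{m+1}^k)-G(z_m^k)\big).
$$
Let $\Delta_k=\max_{n<N}(n+1)|z_{n+1}^k-z_n^k|$. By (13) and (14),
$$
\Delta_0=0,\qquad\Delta_{k+1}\le|\Phi r|+2Lh\,\Delta_k. \tag{15}
$$

*Step 2: comparison of the stages.* Let $\mathsf R$ be $\mathsf D$ or $\mathsf H$. Put $\hat a_{ij}=(a_{ij}/\varphi_1)(-Z/N)$, $\hat b_j=\hat a_{s+1,j}$ and $\Gamma=\max_i\sum_{j\ge1}m_{ij}$, all for the method $\mathsf R$. Condition (2) says
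$$
\sum_j\hat b_j=I,\qquad(I-q)\sum_j\hat a_{ij}=I-q^{c_i}. \tag{16}
$$
By (10), the increments of the Picard iterates of $\mathsf R^N$ satisfy $d^0_{n,i}=0$ and
$$
d_{n,i}^{k+1}=(I-q^{n+c_i})r+q^{c_i}\sum_{m<n}K_{n-1-m}\sum_j\hat b_jG(d_{m,j}^k)+(I-q)\sum_{j<i}\hat a_{ij}G(d_{n,j}^k). \tag{17}
$$
Replace every $d_{m,j}^k$, $m\le n$, on the right by $z_m^k$. By (16), the right side becomes
$$
q^{c_i}z_n^{k+1}+(I-q^{c_i})\big(r+G(z_n^k)\big)=z_n^{k+1}+(I-q^{c_i})(I-q)^{-1}\big(z_{n+1}^{k+1}-z_n^{k+1}\big).
$$
The equality uses $z_{n+1}^{k+1}=qz_n^{k+1}+(I-q)(r+G(z_n^k))$. Since $c_i\le1$, this vector is within $\Delta_{k+1}/(n+1)$ of $z_n^{k+1}$.

Let $\delta_k=\max_{n<N,\,i\le s}(n+1)|d_{n,i}^k-z_n^k|$. By (13) and (14), the replacement changes the right side of (17) by at most $\Gamma L(2h+1)\delta_k/(n+1)$. Thus
$$
\delta_0=0,\qquad\delta_{k+1}\le\Delta_{k+1}+\Gamma L(2h+1)\,\delta_k .
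$$
Together with (15), this gives $\delta_k\le Ch^k|\Phi r|$ for $k\le p$.

*Step 3: comparison of the outputs.* The output row of (17), together with (16), gives
$$
[\mathsf R^N]_p\,u-u-z_N^p=\sum_{m<N}K_{N-1-m}\sum_j\hat b_j\big(G(d_{m,j}^{p-1})-G(z_m^{p-1})\big).
$$
Apply $\Phi^{-1}$ and use (13) and (14). The result has norm at most
$$
\frac{2h\,\Gamma L\,\delta_{p-1}}{N+1}\le C\frac{h^p}N|\Phi r| .
$$
Since $z_N^p$ does not depend on $\mathsf R$, the lemma follows from the triangle inequality. $\square$

### 4.4 The dissipation absorbs the correction

Let $y_0=u,y_1,\dots,y_N=\mathsf D^Nu$ be the successive substeps of $\mathsf D^N$. Set
$$
r_n=T(y_n)-y_n,\qquad\rho_n=|\Phi r_n|,\qquad\mathcal D=\sum_{n<N}\langle(I-q)r_n,r_n\rangle .
$$
Lemma A, with $Z/N$ in place of $Z$, gives
$$
E(y_N)\le E(u)-\theta\mathcal D. \tag{18}
$$

**Lemma C.** $\max(\rho_0^2,\rho_N^2)\le C\sqrt N\,\mathcal D$.

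*Proof.* Since $\Phi^2\le\Phi\le N(I-q)$, we have $\sum_{n<N}\rho_n^2\le N\mathcal D$. By (7), applied to one substep,
$$
|\rho_{n+1}-\rho_n|\le|r_{n+1}-r_n|\le L|y_{n+1}-y_n|\le C|(I-q)r_n| .
$$
As $(I-q)^2\le I-q$, it follows that $\sum_{n<N}(\rho_{n+1}-\rho_n)^2\le C\mathcal D$.

Let $n\in\{0,N\}$ and $k=\lceil\sqrt N\rceil\le N$. Among the $k$ indices of $\{0,\dots,N-1\}$ nearest to $n$, some $m$ satisfies $\rho_m^2\le N\mathcal D/k$. By Cauchy–Schwarz, $(\rho_n-\rho_m)^2\le Ck\mathcal D$. These two bounds prove the claim. $\square$

Now $\mathsf Nu=y_N+e$. We have $|\langle r_N,e\rangle|\le\rho_N|\Phi^{-1}e|$ and $|e|\le|\Phi^{-1}e|$. Hence (6), (18) and Lemmas B and C give
$$
\begin{aligned}
E(\mathsf Nu)&\le E(y_N)+\rho_N|\Phi^{-1}e|+\tfrac\beta2|\Phi^{-1}e|^2\\
&\le E(u)-\Big(\theta-\frac{Ch^p}{N^{1/2}}-\frac{Ch^{2p}}{N^{3/2}}\Big)\mathcal D .
\end{aligned}
$$
Since $h\le1+\log N$, we can fix $N=N(p,\alpha,\beta)$ so that the bracket is at least $\theta/2$. Then
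$$
E(\mathsf Nu)\le E(u)-\tfrac\theta2\mathcal D
$$
for every $Z$, and hence for every $\tau>0$. This proves Theorem 1. $\square$

### 4.5 Proof of Corollary 2

The idea of removing the Lipschitz assumption by a data-dependent stabilization goes back to Li, Qiao and Tang [13], for first-order semi-implicit schemes.

Take the method (12) for $(\alpha,\beta)=(1,2)$. Its energy proof is local. It evaluates $E$ and $T$ only at convex combinations of stages and outputs of finitely many fixed ETDRK methods started at $u$. Let $C_*$ exceed all the constants $F_i(L)$ of these methods. If (6) holds on the ball $|v-u|\le C_*|r|$, the induction proving (7) keeps all these points in the ball. So (6) is needed only there.

Let $\|v\|_1^2=\|A^{1/2}v\|^2+\|v\|^2$. The bound $E(u)\le E_0$ bounds $\|u\|_1$, and hence also the $\|\cdot\|_1$-norm of every Galerkin projection of $u$. Work in a Galerkin space with $\kappa\ge1$, so that
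$$
\|w\|_1\le|w|,\qquad\|w\|\le\kappa^{-1/2}|w| .
$$
The constants below depend only on $p,E_0,\varepsilon,\Omega$.

The embedding $H^1\subset L^6$ gives $|\langle r,w\rangle|=|dE(u)w|\le C_1\|w\|_1\le C_1|w|$. Thus $|r|\le C_1$, and every $v$ in the ball satisfies $\|v\|_1\le C_2$. For such $v$,
$$
|d^2W(v)(w,w)|\le\varepsilon^{-1}\|3v^2-1\|_{L^3}\|w\|_{L^6}\|w\|\le C_3\kappa^{-1/2}|w|^2 .
$$
Also $0\le(Aw,w)\le|w|^2$. For $\kappa\ge\kappa_0:=\max(1,C_3^2)$, the bound (6) therefore holds on the ball with $(\alpha,\beta)=(1,2)$, and the Galerkin energy does not increase.

The limit argument of Section 2 applies because $v\mapsto v^3-v$ is continuous from $H^1$ to $L^2$. $\square$

## 5. Proof of Theorem 3

We treat the stabilization term exactly in each eigenmode, and treat only $\nabla W$ as a perturbation.

### The coefficients

By (5), only the columns $j\ge2$ matter. Write $\varphi_k^\circ(z)=\varphi_k(z/2)$. The nonzero entries in these columns are as follows; see the tableaux in [1, §4.3].

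* **Cox–Matthews:** $a_{32}=\frac12\varphi_1^\circ$, $a_{43}=\varphi_1^\circ$, $b_2=b_3=2\varphi_2-4\varphi_3$, $b_4=4\varphi_3-\varphi_2$.
* **Krogstad:** $a_{32}=\varphi_2^\circ$, $a_{43}=2\varphi_2$, with the same weights.
* **Hochbruck–Ostermann:** $a_{32}=\varphi_2^\circ$, $a_{42}=a_{43}=\varphi_2$, $b_4=4\varphi_3-\varphi_2$, $b_5=4\varphi_2-8\varphi_3$, and
$$a_{52}=a_{53}=\tfrac12\varphi_2^\circ-\varphi_3+\tfrac14\varphi_2-\tfrac12\varphi_3^\circ,\qquad a_{54}=\tfrac14\varphi_2^\circ-a_{52}.$$

The relevant kernels are:

| function | kernel on $[0,\frac12]$ | kernel on $[\frac12,1]$ | upper bound |
|---|---|---|---|
| $\varphi_1^\circ$ | $2$ | $0$ | $2$ |
| $\varphi_2^\circ$ | $2(1-2\xi)$ | $0$ | $2$ |
| $\varphi_2$ | $1-\xi$ | $1-\xi$ | $1$ |
| $2\varphi_2-4\varphi_3$ | $2\xi(1-\xi)$ | $2\xi(1-\xi)$ | $1/2$ |
| $4\varphi_3-\varphi_2$ | $(1-\xi)(1-2\xi)$ | $(1-\xi)(1-2\xi)$ | $1$ |
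| $a_{52}$ | $\frac14(1-2\xi)(1+5\xi)$ | $\frac14(1-\xi)(2\xi-1)$ | $1/3$ |
| $a_{54}$ | $\frac14(1-2\xi)(1-5\xi)$ | $\frac14(1-\xi)(1-2\xi)$ | $1/4$ |

All these functions are nonnegative for $z\le0$. Indeed, only the kernels of $4\varphi_3-\varphi_2$ and $a_{54}$ change sign. Each does so once, from positive to negative, at some point $\xi_0$. Their integrals are $1/6$ and $0$. For such a kernel, $\int e^{\xi z}\pi\,d\xi\ge e^{\xi_0z}\int\pi\,d\xi\ge0$.

For the first two methods, take $m_{32}=m_{43}=2$, $m_{42}=0$ and weight bounds $\frac12,\frac12,1$. Then
$$
F_2=1,\quad F_3=1+2t,\quad F_4=1+2t+4t^2,\quad F=1+2t+3t^2+4t^3 .
$$
For the third method, the table gives the same $F_2$ and $F_3$, and
$$
F_4=1+2t+2t^2,\quad F_5=1+\tfrac{11}{12}t+\tfrac76t^2+\tfrac12t^3,\quad F=1+2t+\tfrac{35}{12}t^2+\tfrac{19}6t^3+\tfrac12t^4 .
$$
In all three cases, $\sum_{j\ge2}b_j$ has kernel $(1-\xi)(1+2\xi)\le9/8$. With $\eta=1/50$, we conclude that
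$$
F_j(t)\le1+2t+4t^2\ \ (2\le j\le s,\ 0\le t\le1),\qquad\sum_{j\ge2}b_j\le\tfrac98\varphi_1,\qquad F(1+\eta)-F(1)<0.41 . \tag{19}
$$
The last difference equals $0.4060\ldots$ for the first two methods and $0.3928\ldots$ for the third.

### The linear part

Let $\mu=\kappa B^{-1}$. It commutes with $Z$, and $0<\mu\le I$. Write $G(d)=\mu d+n(d)$, where $n(d)=-B^{-1}(\nabla W(u+d)-\nabla W(u))$. Then
$$
|n(d)|\le\kappa^{-1/2}\ell\|d\|\le\eta|d| .
$$
Put $w=\Phi^{1/2}r$, $x_i=\Phi^{-1/2}d_i$ and $\gamma_i=(I-e^{-c_iZ})\Phi^{-1}$. Then $0\le\gamma_i\le I$ and $\gamma_{s+1}=I$. Equation (5) reads
$$
x_i=\gamma_iw+\sum_{j=2}^{i-1}\tilde a_{ij}\big(\Phi\mu x_j+\Phi^{1/2}n(d_j)\big).
$$
Define commuting symmetric operators
$$
\psi_i=\gamma_i+\Phi\mu\sum_{j=2}^{i-1}\tilde a_{ij}\psi_j,\qquad\psi=\psi_{s+1},\qquad\nu=I-(1-\eta)\mu .
$$
Regard them as scalars on each common eigenvector. Nonnegativity of the coefficients gives $0\le\psi_i\le F_i(\mu)$ and $\psi\ge1$.

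Put $y=\sqrt{(1-\eta)\mu}\in(0,1)$, so that $\nu=1-y^2$. By (19) and $\frac98(0.98)^{-3}<1.2$,
$$
\psi-1\le\tfrac98(\mu+2\mu^2+4\mu^3)\le1.2\,y\,(y+2y^3+4y^5).
$$
On $[0,1]$, the functions $(1-y)y$, $(1-y)y^3$ and $(1-y)y^5$ are at most $0.25$, $0.11$ and $0.07$. Hence $(1-y)(\psi-1)\le0.9\,y$, and so $(1-y)\psi\le1$. This gives $0\le\psi-1\le y\psi$ and $0\le\nu\psi\le1+y\le2$. Therefore
$$
2\psi-\nu\psi^2=1+y^2\psi^2-(\psi-1)^2\ge1,\qquad|1-\nu\psi|\le1. \tag{20}
$$

### The perturbation

Let $e_i=x_i-\psi_iw$. Since $|d_j|\le|x_j|$,
$$
|e_i|\le\sum_{j=2}^{i-1}m_{ij}\big(|e_j|+\eta|x_j|\big),\qquad|x_j|\le F_j(1)|w|+|e_j| .
$$
By induction and (3), $|e_i|\le(F_i(1+\eta)-F_i(1))|w|$. Thus $x:=x_{s+1}=\psi w+e$ with $|e|\le0.41|w|$.

Let $d=u^+-u=\Phi^{1/2}x$. We have $(Ad,d)+\ell\|d\|^2\le\langle\nu d,d\rangle\le\langle\nu x,x\rangle$. Taylor's inequality and (20) now give
$$
\begin{aligned}
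E(u^+)-E(u)&\le-\langle w,x\rangle+\tfrac12\langle\nu x,x\rangle\\
&=-\tfrac12\langle(2\psi-\nu\psi^2)w,w\rangle-\langle(I-\nu\psi)w,e\rangle+\tfrac12\langle\nu e,e\rangle\\
&\le\big(-\tfrac12+0.41+\tfrac12(0.41)^2\big)|w|^2\le0 .\qquad\square
\end{aligned}
$$

## 6. Methods without stabilization

Let $\bar a_{ij}=\sup_{z\le0}|a_{ij}(z)|$, and let $\pi_j$ be the kernel of $b_j$. Define $\hat c_i=\max\{c_i,\sqrt{c_i/2}\}\le1$ and
$$
\hat C_i(x)=\hat c_i+x\sum_{j=2}^{i-1}\bar a_{ij}\hat C_j(x),\qquad\hat I(x)=\Big\|\sum_{j=2}^s\hat C_j(x)\,|\pi_j|\Big\|_{L^2(0,1)} .
$$

**Theorem 4.** *Let $\kappa=0$ and let $\nabla W$ be $\ell$-Lipschitz. Every ETDRK method satisfies $E(u^+)\le E(u)$ in each of the following cases.*

*(i) $M=I$, $x:=\tau\ell\le1$, and $x\hat I(x)\le\dfrac{3-x}{3+x}$.*

*(ii) $M$ is arbitrary, and $\omega:=\ell\,\|\tau\varphi_1(-\tau MA)M\|$ satisfies $(1+\omega)F(\omega)\le2$.*

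*For every method of order at least two, condition (i) holds on an interval $[0,x_1]$ with $x_1$ strictly larger than the threshold $x_0$ of [1].*

*Proof.* In this proof all norms and adjoints are those of $H$. Set
$$
R=(\tau M)^{1/2},\qquad Y=RAR,\qquad Q=R\,\varphi_1(-Y)^{1/2},
$$
$$
w=-Q^*(Au+\nabla W(u)),\qquad f_j=\nabla W(v_j)-\nabla W(u).
$$
For any entire function $f$ we have $\tau f(-\tau MA)M=Rf(-Y)R$. In particular $\ell\|Q\|^2=\omega$. By (4), $d_i=Q\chi_i$, where
$$
\chi_i=\gamma_iw-\sum_{j=2}^{i-1}(a_{ij}/\varphi_1)(-Y)\,Q^*f_j,\qquad\gamma_i=c_i\varphi_1(-c_iY)\varphi_1(-Y)^{-1}. \tag{21}
$$
Again $0\le\gamma_i\le I$ and $\gamma_{s+1}=I$. Write $\chi_{s+1}=w+e$.

Suppose that $\|e\|\le\sigma\|w\|$, and that $Q^*(A+\ell I)Q\le\lambda I$ with $\lambda\ge1$. Taylor's inequality gives
$$
\begin{aligned}
E(u^+)-E(u)&\le-(w,w+e)+\tfrac\lambda2\|w+e\|^2\\
&=(\tfrac\lambda2-1)\|w\|^2+(\lambda-1)(w,e)+\tfrac\lambda2\|e\|^2\\
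&\le(1+\sigma)\big(\tfrac\lambda2(1+\sigma)-1\big)\|w\|^2 .
\end{aligned}
$$
So it suffices to have $\lambda(1+\sigma)\le2$.

*Case (ii).* Since $Q^*AQ=I-e^{-Y}\le I$, we may take $\lambda=1+\omega$. Also $\|Q^*f_j\|\le\omega\|\chi_j\|$. So (21) gives $\|\chi_i\|\le F_i(\omega)\|w\|$, and we may take $\sigma=F(\omega)-1$. This proves (ii).

*Case (i).* Here $Y=\tau A$. For $\zeta\ge0$, dropping negative terms of the power series gives
$$
e^\zeta\big(1-\tfrac\zeta3\big)\le1+\tfrac{2\zeta}3+\tfrac{\zeta^2}6-\tfrac{\zeta^4}{72}=1+\zeta-\tfrac\zeta{72}(\zeta^3-12\zeta+24)\le1+\zeta .
$$
Equivalently, $(\zeta+1)\varphi_1(-\zeta)\le4/3$. A convex combination with $\zeta\varphi_1(-\zeta)\le1$ gives $(\zeta+x)\varphi_1(-\zeta)\le1+x/3$. So we may take $\lambda=1+x/3$.

Next, Cauchy–Schwarz and the monotonicity of $\xi\mapsto e^{-\xi\zeta}$ give
$$
\big(c_i\varphi_1(-c_i\zeta)\big)^2=\Big(\int_0^{c_i}e^{-\xi\zeta}d\xi\Big)^2\le\frac{c_i}2\int_0^{2c_i}e^{-\xi\zeta}d\xi\le\hat c_i^{\,2}\,\varphi_1(-\zeta).
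$$
Induction in (4) then yields $\|d_i\|\le\sqrt\tau\,\hat C_i(x)\|w\|$.

Finally,
$$
e=-\sqrt\tau\,\varphi_1(-Y)^{-1/2}\int_0^1e^{-\xi Y}\sum_{j\ge2}\pi_j(\xi)f_j\,d\xi .
$$
Apply Cauchy–Schwarz in each eigenmode, using $\int_0^1e^{-2\xi\zeta}d\xi\le\varphi_1(-\zeta)$. This gives
$$
\|e\|^2\le\tau\int_0^1\Big\|\sum_{j\ge2}\pi_j(\xi)f_j\Big\|^2d\xi\le x^2\hat I(x)^2\|w\|^2 .
$$
With $\sigma=x\hat I(x)$, the condition $\lambda(1+\sigma)\le2$ is exactly (i).

*Comparison with [1].* Let $C_i$ and $I$ be defined like $\hat C_i$ and $\hat I$, with each $\hat c_i$ replaced by $1$. Let $S=\sum_{j\ge2}\bar a_{s+1,j}C_j$. The threshold $x_0\in(0,1)$ of [1] is the smallest positive root of
$$
xI(x)=\sqrt{1-x}\,\big(1-xS(x)\big).
$$
Clearly $\hat I\le I$. Order two gives $S\ge\sum_jb_j(0)c_j=\frac12$. So at $x=x_0$,
$$
x\hat I(x)\le\big(1-\tfrac x2\big)^2\le1-\tfrac{3x}4<\frac{3-x}{3+x}.
$$
The left side is continuous and nondecreasing in $x$, and the right side is continuous and decreasing. Hence $x_1>x_0$. $\square$

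**Examples.**

* For ETDRK2 with $c_2=1$, we have $\hat I=1/\sqrt3$. Condition (i) holds for $\tau\ell\le0.91$, compared with $2/3$ in [1].
* For the Cox–Matthews and Krogstad methods,
$$
\hat I^2=\tfrac2{15}(U_1^2+U_2^2)+\tfrac18U_1U_2,\qquad U_1=1+\tfrac x4,\quad U_2=1+\tfrac x2+\tfrac{x^2}4 .
$$
Condition (i) holds for $\tau\ell\le0.72$, compared with the value $0.3887$ computed in [1].
* For Cahn–Hilliard, take $M=-\Delta$, $A=-\varepsilon\Delta$ and $\ell=C_L/\varepsilon$. The inequality $1-e^{-y}\le\sqrt y$ gives $\omega\le\ell\sqrt{\tau/\varepsilon}$. Let $\omega_0>0$ solve $(1+\omega)F(\omega)=2$. Then every ETDRK method dissipates the original energy, without stabilization, under the mesh-independent restriction $\tau\le\omega_0^2\varepsilon^3/C_L^2$.
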